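\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\overline{X}}
\newcommand{\x}{\overline{x}}
\newcommand{\stmt}[1]{\bigskip\noindent\textbf{#1}:}
\newcommand{\topic}[1]{\bigskip\noindent\emph{#1}.}
\begin{document}

\title{One fly-automaton for quantifying,\\ counting and minimizing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fly-automaton is a bottom-up automaton on terms, possibly with infinitely
many states, whose transitions are computed by a program. Suppose that such an
automaton decides a property of tuples of sets in polynomial, FPT or XP time,
and that its nondeterminism degree after erasing the sets has a bound of the
same kind. Courcelle and Durand proved that fly-automata of the same class can
then quantify over the tuples, count them by cardinalities and find optimal
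ones. We give a short proof of this theorem in which one automaton does all
these tasks. It groups the tuples by state and cardinalities, and keeps the
size and the greatest element of each group. The proof consists of one
partition into Cartesian products and one time estimate. It also covers
lexicographic minimization, which the original method leaves out.
\end{abstract}

\section*{Introduction}

Many fixed-parameter tractable (FPT) graph algorithms follow one scheme:

\begin{quote}
\emph{Describe the graph by a term, translate the property into an automaton,
and run the automaton on the term.}
\end{quote}

For monadic second-order (MS) properties and graphs of bounded tree-width or
clique-width, the run takes linear time \cite{CouEng}, and the scheme extends
to counting and optimization \cite{ALS,CouMos}. The automata are usually too
large to be tabulated. The \emph{fly-automata} of Courcelle and Durand
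\cite{BCID,CD} replace tables by programs. In \cite{CD} they may have
infinitely many states and an output, which takes them beyond MS logic.

The main theorem of \cite{CD} (Theorem 27 there) starts from a fly-automaton
for a property $P(\X)$ of tuples of sets. Under a bound on the number of states
that the different tuples produce on a subterm, it yields efficient
fly-automata for $\exists\X.P(\X)$, for $\forall\X.P(\X)$ and for several
counting and minimizing functions.

\topic{Our main result}
We prove this theorem in full (Theorem 7) from the definitions alone. Put two
tuples in the same class if they lead to the same state and their sets have the
same cardinalities. The \emph{census} of a term gives the size and the greatest
element of each class. It is small, it can be computed bottom-up, and every
value named in the theorem can be read from it. So can the lexicographically
least satisfying set, a case excluded in \cite[Section 3.2.3]{CD}.

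\topic{Alternative tools}
The proof in \cite{CD} equips states with attributes and establishes an
evaluation result for distributive algebras (Proposition 21). It then supplies
algebras for the various functions, introduces minimizing algebras for optimal
sets (Definition 24, Proposition 25), and estimates the cost of the resulting
automata. The shortest other route that we know uses knowledge compilation,
surveyed in \cite{AC}. One compiles the runs of a tree automaton into a circuit
and proves that this circuit is decomposable and deterministic \cite{ABJM}. One
then evaluates it in a semiring chosen for the task \cite{KVR}, or by special
passes that count by size \cite{ABBM} or find a best assignment \cite{ABCM}.
To reach the theorem, one must still bound the cost of each evaluation and
express it as a fly-automaton. The proof below uses neither circuits nor
algebras of attributes, and it has a single invariant for all tasks.

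Its ingredients are classical. Keeping one best representative of each class
goes back at least to Bern, Lawler and Wong \cite{BLW}, and the version for
circuits is called folklore in \cite{ABCM}. Counting by sums of products is
found in \cite{ALS,CouMos}, and the counts in the census are those used in
\cite{CD} for multispectra. Our contribution is the observation that one
witness stored next to each count makes all the other constructions
unnecessary.

\topic{Summary of article}
Section 1 fixes notation. Section 2 builds the census automaton and bounds its
time. Section 3 deduces the theorem and its first-order companion. Section 4
transfers them to graphs, and Section 5 concludes.

\section{Definitions}

The notions of this section are those of \cite{CD}, apart from the notation
$c(x)$ and $w(x)$ and the order on markings.

\subsection{Terms and markings}

A \emph{signature} $F$ is a finite or countable set of function symbols whose
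arities are at most a constant $\rho$. The symbols form a decidable set of
nonempty words over a finite alphabet, and the arity can be read from the word.
We write $T(F)$ for the set of terms over $F$. A term $t$ has a set of
positions $Pos(t)$, of cardinality $|t|$, and a finite set of symbols $Sig(t)$.
Its \emph{size} $\|t\|\geq|t|$ is the total length of its symbols, counted with
repetitions. Its subterm at position $u$ is $t/u$. Positions are Dewey words,
ordered lexicographically: the root comes first, followed by the positions of
the arguments from left to right.

Fix $s\geq1$. The signature $F^{(s)}$ consists of the pairs $(f,b)$, where
$f\in F$ and $b\in\{0,1\}^{s}$ is a \emph{mark}. The pair has the arity of $f$
and is written as $f$ followed by $b$. A \emph{marking} of $t\in T(F)$ is a
term over $F^{(s)}$ obtained by putting a mark on each position of $t$.
Markings correspond bijectively to tuples $\X=(X_1,\dots,X_s)$ of subsets of
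$Pos(t)$: in the marking $t\ast\X$, the $i$-th bit of the mark at $u$ is 1 if
and only if $u\in X_i$.

For $x=t\ast\X$, let $c(x):=(|X_1|,\dots,|X_s|)$, and let $w(x)$ be the
concatenation of the marks of $x$ in the order of positions. If
$x=(f,b)(x_1,\dots,x_r)$, then
\begin{equation}
c(x)=b+c(x_1)+\dots+c(x_r),\qquad w(x)=b\,w(x_1)\cdots w(x_r).\label{eq:cw}
\end{equation}
The markings of $t$ have distinct words $w(x)$, all of length $s|t|$. We order
them by reading these words as binary numbers.

\subsection{Properties and functions}

Let $P(\X)$ be a property of terms with $s$ set arguments. We say that $\X$ is
a \emph{solution} in $t$ if it satisfies $P$ there. Besides the properties
$\exists\X.P(\X)$ and $\forall\X.P(\X)$, we consider the following functions of
$t$:

\begin{quote}
$\mathrm{Sat}\X.P(\X)$ is the set of solutions, and $\#\X.P(\X)$ is their
number;

$\mathrm{MSp}\X.P(\X)$ and $\mathrm{Sp}\X.P(\X)$ are the multiset and the set
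of the vectors $(|X_1|,\dots,|X_s|)$ of the solutions;

$\mathrm{MinCard}X_1.P(\X)$ and $\mathrm{Min}\_\alpha\X.P(\X)$ are the least
values of $|X_1|$ and of $\alpha(|X_1|,\dots,|X_s|)$ on a solution, where
$\alpha$ is a fixed linear form with integer coefficients and
$\min\emptyset=\infty$;

$\mathrm{Min}_{\leq}X.P(X)$, for $s=1$, is the set of solutions that are
minimal for a given order $\leq$.
\end{quote}

Two linear orders will be used. We write $X\leq_{lex}Y$ if the increasing list
of $X$ is a prefix of that of $Y$, or has the earlier position at the first
place where the lists differ. The order $\leq_{clex}$ compares cardinalities
first and breaks ties by $\leq_{lex}$. The corresponding functions are written
$\mathrm{Min}_{lex}$ and $\mathrm{Min}_{clex}$.

For a function $\beta(\X)$ on terms with $s$ set arguments,
$\mathrm{SetVal}\X.\beta(\X)$ maps $t$ to the set of values taken by $\beta$ in
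$t$, omitting the symbol $\bot$ (undefined).

\subsection{Parameterization}

A function $h$ from terms to $\N$ is \emph{XP-bounded} if
\begin{equation}
h(t)\leq g(Sig(t))\cdot\|t\|^{e(Sig(t))}\label{eq:bound}
\end{equation}
for some functions $g$ and $e$. It is \emph{FPT-bounded} if $e$ can be taken
constant, and \emph{P-bounded} if both can. Each of the three classes contains
the constants and $t\mapsto\|t\|$, and is closed under sums and products.

\section{Fly-automata}

\subsection{Automata and nondeterminism degree}

\stmt{Definitions 1} \textit{Fly-automata.}

(a) A \emph{deterministic fly-automaton} (FA) $\A$ has a decidable set $Q$ of
words as its states, a computable transition function $\delta$ and a computable
output function $Out$ defined on $Q$. Its state on a term is given by
\[
q(f(t_1,\dots,t_r)):=\delta(f,q(t_1),\dots,q(t_r)),
\]
and it computes the function $t\mapsto Out(q(t))$. If the outputs are Boolean,
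it \emph{decides} a property, and the states with output $True$ are
\emph{accepting}. Its \emph{time} on $t$ is the time taken by the $|t|$
transitions and the final output, each result being written in full. It is a
\emph{P-FA}, an \emph{FPT-FA} or an \emph{XP-FA} if this time is P-, FPT- or
XP-bounded. An FA over $F^{(s)}$ handles a property or a function of $(t,\X)$
by running on $t\ast\X$.

(b) For an FA $\A$ over $F^{(s)}$ and $t\in T(F)$, let
\[
d(t):=\max_{u\in Pos(t)}\bigl|\{q(x)\mid x\text{ is a marking of }t/u\}\bigr|.
\]
This is the \emph{nondeterminism degree} $ndeg_{pr(\A)}(t)$ of \cite{CD}.
Indeed, $pr(\A)$ is the nondeterministic automaton obtained by erasing the
marks in the transitions of $\A$, and its runs on $t/u$ are the runs of $\A$ on
the markings of $t/u$.

\subsection{The census automaton}

We fix a deterministic FA $\A$ over $F^{(s)}$.

\stmt{Definition 2} \textit{The census of a term.}

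The \emph{key} of a marking $x$ is the pair $(q(x),c(x))$. A \emph{class} of
$t\in T(F)$ is a nonempty set consisting of all markings of $t$ with a given
key. Its \emph{row} is $(q,c,m,x)$, where $(q,c)$ is the key, $m$ is the number
of elements of the class, and $x$ is its greatest element, called its
\emph{witness}. The \emph{census} of $t$ is the set of rows of its classes.

\stmt{Definition 3} \textit{The automaton $\C$.}

The states of $\C$ are the finite subsets of
$Q\times\N^{s}\times\N\times T(F^{(s)})$, with numbers written in binary. Its
transition on a symbol $f\in F$ of arity $r\geq0$ and states $C_1,\dots,C_r$
has two steps.

\begin{quote}
\emph{Combine.} For each mark $b$ and each choice of
$(q_i,c_i,m_i,x_i)\in C_i$ for $i=1,\dots,r$, form the \emph{candidate}
\[
\Bigl(\delta((f,b),q_1,\dots,q_r),\ \ b+\sum_i c_i,\ \ \prod_i m_i,\ \
(f,b)(x_1,\dots,x_r)\Bigr).
\]
\emph{Merge.} Replace the candidates that share their first two components by
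a single row, adding their third components and keeping the greatest fourth
one.\footnote{Terms are compared by their words $w$. Ties can arise only from
states that no run reaches. They are broken in any fixed computable way.}
\end{quote}

\stmt{Lemma 4} The state of $\C$ on a term $t$ is the census of $t$.

\stmt{Proof} We use induction on $t=f(t_1,\dots,t_r)$, the base case being
$r=0$. Given a mark $b$ and classes $K_1,\dots,K_r$ of $t_1,\dots,t_r$, call
\emph{box} the set
\[
B:=\{(f,b)(y_1,\dots,y_r)\mid y_1\in K_1,\dots,y_r\in K_r\}.
\]
The boxes partition the markings of $t$. By the induction hypothesis, the
transition forms one candidate for each box, from $b$ and the rows
$(q_i,c_i,m_i,x_i)$ of the classes $K_i$.

All elements of $B$ have state $\delta((f,b),q_1,\dots,q_r)$ and, by
(\ref{eq:cw}), vector $b+\sum_i c_i$. There are $\prod_i m_i$ of them. The
greatest is $(f,b)(x_1,\dots,x_r)$, because the factors of
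$b\,w(y_1)\cdots w(y_r)$ have fixed lengths and are chosen independently. Thus
the candidate gives the key, the size and the greatest element of $B$.

Each class of $t$ is therefore the disjoint union of the boxes that have its
key. Its size is the sum of their sizes, and its witness is the greatest of
their greatest elements. This is what merging computes. $\square$

\bigskip

Let $\tau(t)$ be the largest time of $\A$ on a marking of $t$.

\stmt{Lemma 5} The run of $\C$ on $t$, together with the values $Out(q)$ for
all rows of the census of $t$, can be computed in time polynomial in
$N:=\|t\|+d(t)+\tau(t)$. The polynomial depends only on $s$ and $\rho$.

\stmt{Proof} Let $n:=|t|$. The transition of $\A$ that is evaluated for a
candidate at position $u$ is the last transition of $\A$ on the fourth
component of this candidate. That component is a marking of $t/u$, and zero
marks extend it to a marking of $t$. Hence the transition takes time at most
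$\tau(t)$ and returns a state of length at most $\tau(t)$. Likewise, for a row
at the root, $Out(q)$ is the output of $\A$ on its witness and takes time at
most $\tau(t)$.

The other components of a row or a candidate satisfy $c\in\{0,\dots,n\}^{s}$,
$m\leq2^{sn}$ and $\|x\|\leq(s+1)\|t\|$. So all rows and candidates have length
$O(N)$. The census of a subterm has at most $R:=d(t)(n+1)^{s}$ rows, so at most
$2^{s}R^{\rho}$ candidates are formed at each of the $n$ positions. Apart from
the calls to $\A$, forming and merging them requires only copying, adding,
multiplying and sorting. $\square$

\stmt{Example 6} Let $P(X)$ say that $X$ contains no position together with one
of its sons. Take as state the mark of the root, or $Error$ if $P$ fails. With
witnesses shown by their words, the census of $f(a,a)$ is
\begin{gather*}
(0,0,1,000),\quad(0,1,2,010),\quad(0,2,1,011),\quad(1,1,1,100),\\
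(Error,2,2,110),\quad(Error,3,1,111).
\end{gather*}
The first four rows show one solution of cardinality 0, three of cardinality 1
and one of cardinality 2.

\section{Properties and functions read from the census}

\subsection{Quantification over sets}

The following statement is Theorem 27 of \cite{CD}, with $\mathrm{Min}_{lex}$
added.

\stmt{Theorem 7} Let $\A$ be a P-FA over $F^{(s)}$ whose nondeterminism degree
$d=ndeg_{pr(\A)}$ is P-bounded.

(1) If $\A$ decides $P(\X)$, then P-FA decide $\exists\X.P(\X)$ and
$\forall\X.P(\X)$, and compute $\mathrm{MSp}\X.P(\X)$, $\mathrm{Sp}\X.P(\X)$,
$\#\X.P(\X)$, $\mathrm{MinCard}X_1.P(\X)$, $\mathrm{Min}\_\alpha\X.P(\X)$ and,
for $s=1$, $\mathrm{Min}_{clex}X.P(X)$ and $\mathrm{Min}_{lex}X.P(X)$.

(2) If $\A$ computes $\beta(\X)$, then a P-FA computes
$\mathrm{SetVal}\X.\beta(\X)$.

(3) Both assertions remain true with FPT, or with XP, in place of P in the
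hypotheses and the conclusions.

In every case the automaton is $\C$ with a suitable output function.

\stmt{Proof} Call a row $(q,c,m,x)$ \emph{accepting} if $q$ is accepting. The
output functions are given in Table 1.

\begin{center}
\begin{tabular}{|l|l|}\hline
Property or function & Output on a census\\\hline\hline
$\exists$ & some row is accepting\\\hline
$\forall$ & every row is accepting\\\hline
$\mathrm{MSp}$ & each accepting row contributes $m$ to the\\
 & multiplicity of its vector $c$\\\hline
$\mathrm{Sp}$ & the set of vectors $c$ of the accepting rows\\\hline
$\#$ & the sum of $m$ over the accepting rows\\\hline
$\mathrm{MinCard}$, $\mathrm{Min}\_\alpha$ & the least $c[1]$, or $\alpha(c)$,
in an accepting row\\\hline
$\mathrm{Min}_{clex}$, $\mathrm{Min}_{lex}$ & the least of the sets marked by
the witnesses\\
 & of the accepting rows, if there is one\\\hline
$\mathrm{SetVal}$ & the set of values $Out(q)\neq\bot$ over all rows\\\hline
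\end{tabular}

\medskip
Table 1: The output functions.
\end{center}

\emph{Correctness.} By Lemma 4, the rows at the root describe a partition of
the markings of $t$ into classes on which $Out(q(x))$ and $c(x)$ are constant.
This proves every line except the one for $\mathrm{Min}_{clex}$ and
$\mathrm{Min}_{lex}$.

For that line, let $X\neq Y$ have the same cardinality. Let $u$ be the first
position that belongs to exactly one of them, say to $X$. Then
$w(t\ast X)>w(t\ast Y)$. The increasing lists of $X$ and $Y$ have the same
entries before $u$. The next entry of $X$ is $u$. Since $|Y|=|X|$, the list of
$Y$ also has a next entry, and it is later than $u$. Hence $X<_{lex}Y$ and
$X<_{clex}Y$. The witness of a class thus marks the least set of that class for
both orders, and the least solution is among the accepting witnesses.

\emph{Time.} Given the census and its values $Out(q)$, each line of Table 1
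takes time polynomial in their total length. By Lemma 5, the total time is
polynomial in $\|t\|+d(t)+\tau(t)$. It remains to see that $\tau$ has the same
kind of bound as the time of $\A$. A marking $x$ of $t$ satisfies
$\|x\|\leq(s+1)\|t\|$, and $Sig(x)$ is a subset of the finite set
$Sig(t)\times\{0,1\}^{s}$. So we obtain a bound (\ref{eq:bound}) for $\tau$
from the one for $\A$ by maximizing $g$ and $e$ over these subsets and
multiplying by $(s+1)^{e}$. If $e$, or both $g$ and $e$, were constant, they
remain so. This proves the three cases P, FPT and XP together. $\square$

\stmt{Remarks 8} (1) The method of \cite{CD} needs an order that is preserved
when two sets are extended in the same way. The order $\leq_{lex}$ is not: in
$f(g(a),a)$ we have $\{1\}<_{lex}\{1,11\}$ but $\{1,2\}>_{lex}\{1,11,2\}$. This
causes no trouble here, because sets of different cardinalities are compared
only at the root.

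(2) The form $\alpha$ is used only in the output function. It can be replaced
by any polynomial-time function from $\N^{s}$ to $\mathbb{Z}$.

\subsection{Lists of solutions and first-order quantification}

Lemma 4 and Table 1 are valid for every deterministic FA, without any bound on
time. The following corollary supplies what remains of Theorems 17, 23 and 26
and Corollary 18 of \cite{CD}. A quantifier or a function written with $\x$
ranges over tuples of singletons.

\stmt{Corollary 9} Let $\A$ be a deterministic FA that decides $P(\X)$ or
computes $\beta(\X)$.

(1) Deterministic FA compute $\mathrm{Sat}\X.P(\X)$ and, for $s=1$ and every
decidable order or quasi-order $\leq$, the function $\mathrm{Min}_{\leq}X.P(X)$.

(2) If $\A$ is a P-FA, then P-FA decide $\exists\x.P(\x)$ and
$\forall\x.P(\x)$, and compute $\mathrm{Sat}\x.P(\x)$, $\#\x.P(\x)$ and
$\mathrm{SetVal}\x.\beta(\x)$. The same is true for FPT-FA and XP-FA. No
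hypothesis on $d$ is needed.

\stmt{Proof} (1) Leave out the merging step. By induction, the state on $t$
then has one row $(q(x),c(x),1,x)$ for each marking $x$ of $t$. The accepting
rows list the solutions, and pairwise comparisons select the minimal ones.

(2) In addition, discard each candidate whose vector $c$ has a component
greater than 1. By (\ref{eq:cw}), components never decrease towards the root,
so the rows that remain are exactly those of the markings with $|X_i|\leq1$ for
all $i$. The answers are read from the rows with $c=(1,\dots,1)$. There are at
most $(n+1)^{s}$ rows at each position, so the estimates of Lemma 5 and Theorem
7 apply with $R=(n+1)^{s}$. $\square$

\section{Application to graphs}

Graphs are denoted by terms over the signature $F_{\infty}$ of clique-width
operations \cite{BCID,CD}. It has constants for the empty graph and for single
vertices labelled by positive integers, together with disjoint union,
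relabellings, and additions of edges between two labels. The vertices of the
graph are the occurrences of the vertex constants. To quantify over sets of
vertices, we allow only the zero mark on all other symbols, and in Definition 3
we let $b$ range over the marks allowed for $f$. Marks are still chosen
independently at each position, and the zero mark is always allowed. So all the
proofs above hold unchanged.

One published result connects this with logic, and it is needed only for the
next corollary. Every MS property of $s$ sets of vertices is decided by an
FPT-FA that, for each $k$, reaches only finitely many states on the marked
terms whose labels are at most $k$ \cite[Section 7.3.1]{BCID}. For this
automaton, $d(t)$ is bounded by a function of $Sig(t)$. Theorem 7 then gives
the following.

\stmt{Corollary 10} For an MS property of sets of vertices, all the properties
and functions of Theorem 7(1) are computed by FPT-FA that differ only in their
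output functions.

\section{Conclusion}

The preservation theorem of \cite{CD} follows from one fact: the size and the
greatest element of a set are easily computed through Cartesian products and
disjoint unions. Using one automaton for everything has a cost. For a task that
ignores cardinalities, the census may have $(n+1)^{s}$ times more rows than
necessary. This does not affect the classes P, FPT and XP, and an
implementation can drop the components that it does not need. Removing $c$ and
$x$ from the rows leaves an automaton that counts runs. Removing $m$ as well
leaves the subset construction.

\end{document}
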